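\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}

\def\eps{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}

\title{Derivatives of Entropy Rate in Arbitrary Families of Hidden Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Derivatives and expansions of the entropy rate of a hidden Markov chain are known under positivity, contraction or rank one assumptions. We treat all finite hidden Markov chains. When the zero pattern of the transition matrix is held fixed, the entropy rate is infinitely differentiable, and in fact Gevrey of order $2$. The order is optimal: for one chain with five states, the entropy rate is nowhere analytic on an open set of parameters. When the zero pattern may change, the entropy rate along any analytic family has the form $H(0)+\sigma\eps\log(1/\eps)+b\eps+o(\eps)$, even if the limiting chain is reducible. We identify $\sigma$ as the mass of a singular measure. This gives a necessary and sufficient condition for differentiability, and a formula for the derivative whenever it exists.
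\end{abstract}

\section{Introduction}

Fix a map $\Phi$ from $\{1,\ldots,B\}$ to a finite alphabet $\A$. A $B\times B$ stochastic matrix $\Delta$ and a probability vector $\pi=\pi\Delta$ determine a stationary Markov chain $Y$, and with it the hidden Markov chain $Z=\Phi(Y)$. We study the entropy rate $H(Z)$ as a function of these data.

For $a\in\A$, the matrix $\Delta_a$ is obtained from $\Delta$ by setting to zero the columns outside $\Phi^{-1}(a)$. For a word $w=w_1^n$, put $\Delta_w=\Delta_{w_1}\cdots\Delta_{w_n}$. For a set $U$ of states, $Uw$ is the set of $k$ such that $\Delta_w(j,k)>0$ for some $j\in U$. Write $W$ for the simplex of probability row vectors, $|\cdot|$ for the $\ell^1$ norm, and $\eta(s)=-s\log s$. If $Y_0$ has law $x\in W$, then $Z_1^\infty$ has the law $P_x$ given on cylinders by $P_x(w)=x\Delta_w\one$. We write $P_i$ when $x$ is the unit vector $e_i$.

A continuous function $g$ on $W$ extends to nonnegative vectors by $\hat g(y)=|y|\,g(y/|y|)$, $\hat g(0)=0$. The conditional law of the current state given the outputs, called the \emph{filter}, is a Markov chain on $W$ with transition operator
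$$
Kg(x)=\sum_a \hat g(x\Delta_a).
$$
Blackwell's measure $Q$ is the law of $\xi=\PP(Y_0=\cdot\,|Z_{-\infty}^0)$. It is $K$-invariant, its barycenter is $\pi$, and \cite{bl57}
\begin{equation}\label{blackwell}
H(Z)=\int h\,dQ,\qquad h(x)=\sum_a\eta(x\Delta_a\one).
\end{equation}

Han and Marcus proved that $H(Z)$ is analytic under positivity or contraction assumptions, and found parameters at which analyticity fails \cite{hm06}. Extending \cite{jss,zuk}, they computed its derivatives at ``Black Holes,'' where each $\Delta_a$ has rank one and has only positive or zero columns \cite{hm07}. Terms of order $\eps\log(1/\eps)$ were found for a binary chain in \cite{ow}, for ``weak Black Holes,'' where each $\Delta_a$ has rank at most one, in \cite{hm10}, and for rare transitions in \cite{pq}. Integral formulas for the first derivative appear in \cite{hm07} for a binary family and in \cite{pf} under a mixing assumption. See \cite{he} for related results on Lyapunov exponents. Each of these results relies on some special structure of the chain. We determine what remains true without it.

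In Section~\ref{smooth} we fix an arbitrary zero pattern and prove that $H(Z)$ is infinitely differentiable. Its derivatives of order $k$ grow at most like $C^k(k!)^2$, and the derivatives of Birch's lower approximations converge to them exponentially fast. An example shows that this growth can occur on a dense subset of an open set of parameters.

In Section~\ref{boundary} we allow zero entries to become positive, and prove that
$$
H(\eps)=H(0)+\sigma\,\eps\log(1/\eps)+b\,\eps+o(\eps)
$$
with no assumption on the chain at $\eps=0$. The coefficient $\sigma$ is the rate at which new transitions occur and can be detected with certainty from the output. So $H$ is differentiable at $0$ exactly when inserting one new transition changes the law of the output in an absolutely continuous way.

Throughout, $C<\infty$ and $\rho\in(0,1)$ are constants that may increase from line to line.

\section{Smoothness of Entropy Rate for a Fixed Zero Pattern}\label{smooth}

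Let $\M$ be the set of stochastic matrices having the same zero entries as a given irreducible one. It is an open subset of an affine space, and derivatives are taken in affine coordinates. A smooth function $f$ is \emph{Gevrey of order $\kappa$} if on each compact set $|\partial^\alpha f|\le C^{|\alpha|+1}(|\alpha|!)^\kappa$ for all multi-indices $\alpha$. Order $1$ is analyticity. Birch's lower approximations
$$
G_n=H(Z_n|Z_1^{n-1},Y_0)
$$
are analytic on $\M$ and increase to $H=H(Z)$ \cite{bi}.

\begin{thm}\label{thm-smooth}
For every $\Phi$ and every $\M$, the entropy rate is Gevrey of order $2$ on $\M$. On each compact subset of $\M$,
$$
|\partial^\alpha H-\partial^\alpha G_n|\le C^{|\alpha|+1}(|\alpha|!)^2\rho^n\qquad\mbox{for all }\alpha\mbox{ and all }n\ge1 .
$$
\end{thm}

The proof uses a word which erases memory once the initial state is known. The next lemma provides it. It is a finite form of the mutual separation of transition classes, due to Allahbakhshi, Hong and Jung \cite{ahj}; we give a direct argument.

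\begin{lem}\label{word}
There is a nonempty word $w$ with $\Delta_w\ne0$, depending only on $\M$ and $\Phi$, with the following property. For every state $i$, every word $u$ and every $j\in\{i\}u$, the set $\{j\}w$ is either empty or equal to $\{i\}uw$.
\end{lem}

\begin{proof}
The relations $[u]=\{(j,k):\Delta_u(j,k)>0\}$, for nonempty words $u$, form a finite semigroup $\mathcal S$ under composition. It contains a nonempty idempotent, namely a power of the relation of the label of a cycle. Among nonempty idempotents, choose $e=[w]$ with $e\mathcal Se$ of least cardinality.

Suppose that $g\in e\mathcal Se$ contains a pair $(r,r)$. Then its idempotent power $f$ is nonempty and $f\mathcal Sf\subseteq e\mathcal Se$, so these two sets are equal. From $e\in f\mathcal Sf$ and $f\in e\mathcal Se$ we get $e=fe=f$. Thus $e$ is a power of $g$.

Call $r$ a \emph{loop state} if $(r,r)\in e$. Let $r,r'$ be loop states in $\{i\}uw$. By irreducibility, $i\in\{r\}v$ for some nonempty word $v$. The relation $e[vu]e$ contains $(r,r)$ and $(r,r')$, and so do all its powers. Hence $(r,r')\in e$.

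Since $e=e^{B+2}$, each $(j,k)\in e$ is joined by an $e$-chain with a repeated interior state. So there is a loop state $r$ with $(j,r),(r,k)\in e$. Now let $j,j'\in\{i\}u$ and $(j,k),(j',k')\in e$, with corresponding loop states $r,r'$. Both lie in $\{i\}uw$. Therefore $(j,r),(r,r'),(r',k')\in e$, which gives $(j,k')\in e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-smooth}]
Put $d_n=G_{n+1}-G_n$. We first show that on each compact subset of $\M$,
\begin{equation}\label{realbound}
0\le d_n\le C\rho^n .
\end{equation}
By stationarity and the Markov property,
$$
d_n=I(Y_1;Z_{n+1}|Y_0,Z_1^n)\le I(Y_1;Y_n|Y_0,Z_1^n).
$$
Let $w$ be the word of Lemma~\ref{word} and $\ell$ its length. On the compact set, the positive entries of $\Delta_w$ are at least some $c_0\in(0,1)$. Given $Y_0=i$ and $Z_1^n=z_1^n$, the states form an inhomogeneous Markov chain. If $z_{t+1}^{t+\ell}=w$, its transition probability from $j$ at time $t$ to $k$ at time $t+\ell$ is proportional to $\Delta_w(j,k)P_k(z_{t+\ell+1}^n)$. For all $j$ of positive conditional probability, the rows $\Delta_w(j,\cdot)$ have the same support, by the lemma. So all these transition laws dominate $c_0$ times one probability vector.

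If $z_2^n$ contains $J$ disjoint copies of $w$, the channel from $Y_1$ to $Y_n$ is therefore a mixture in which a constant channel has weight $1-(1-c_0)^J$. Mutual information is convex in the channel, so $d_n\le \E(1-c_0)^J\log B$. By irreducibility there are $\ell'$ and $c_1>0$ such that, from any state, the next $\ell'$ outputs contain $w$ with probability at least $c_1$. Thus $\E(1-c_0)^J\le(1-c_0c_1)^{\lfloor (n-1)/\ell'\rfloor}$, which proves (\ref{realbound}).

Next fix $\Delta$ in the compact set, and let the coordinates range over the complex polydisc of radius $c_2/n$ about it. If $c_2$ is small, the real points of all these polydiscs lie in one compact subset of $\M$. Moreover, the weight of each path of length at most $n+1$ is multiplied by a number in the disc $|\zeta-1|\le1/2$. By convexity the same holds for each nonzero $P_i(v)$ with $v$ of length at most $n+1$. The vector $\pi$ is a rational function with no poles near the compact set. So the formula
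$$
G_n=\sum_i\pi(i)\Big(\sum_{v\in\A^n}\eta(P_i(v))-\sum_{v\in\A^{n-1}}\eta(P_i(v))\Big)
$$
shows that $d_n$ is holomorphic on the polydisc, with $|d_n|\le Cn$ there.

By the two-constants theorem, there is an absolute $\vartheta\in(0,1)$ with the following property: a holomorphic function bounded by $M$ on the unit disc, and by $m\le M$ on $(-1,1)$, is bounded by $m^\vartheta M^{1-\vartheta}$ on $|\zeta|\le1/2$. Apply this to one coordinate at a time, using (\ref{realbound}). We obtain $|d_n|\le C\rho^n$, with a larger $\rho<1$, on the polydisc of half the radius. For $|\alpha|=k$, Cauchy's estimate gives
$$
|\partial^\alpha d_n|\le C\,k!\,(2n/c_2)^k\rho^n\le C^{k+1}(k!)^2\rho^{n/2}.
$$
Since $H-G_n=\sum_{m\ge n}d_m$, the theorem follows.
\end{proof}

\begin{rem}
The argument for (\ref{realbound}) is of the coupling type used in \cite{bi,tr}, with Lemma~\ref{word} replacing their hypotheses. Irreducibility is no real restriction. For a reducible pattern, $H(Z)$ is the average of the entropy rates of the closed classes, weighted by their masses under $\pi$, and the theorem applies to each class.
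\end{rem}

\begin{rem}
At a Black Hole, the derivatives of the \emph{upper} approximations $H(Z_0|Z_{-n}^{-1})$ stabilize at those of $H$ \cite{hm07}. In general they can have the wrong limit. In the spirit of \cite{ka}, let a hidden bit $s$ emit $1$ with probability $\frac12+(-1)^s\delta$ and $0$ otherwise, and let $s$ flip whenever $1$ is emitted. The pairs (bit, last output) form a chain with a fixed irreducible pattern, and $H=\eta(\frac12+\delta)+\eta(\frac12-\delta)$. For fixed $n$, the law of $s$ given the last $n$ outputs is within $O(\delta)$ of uniform, so $H(Z_0|Z_{-n}^{-1})=\log2-O(\delta^4)$. Its second derivative at $0$ vanishes for every $n$, whereas $H''(0)=-4$.
\end{rem}

Theorem~\ref{thm-smooth} cannot be improved, even after removing a nowhere dense set of parameters. Let $\Phi$ take the values $0,1,1,2,2$ on five states, and let
\begin{equation}\label{five}
\Delta=\left[\begin{array}{ccccc}
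0&p_0&1-p_0&0&0\\
0&p_1&0&1-p_1&0\\
0&0&q_1&0&1-q_1\\
1-p_2&0&0&p_2&0\\
1-q_2&0&0&0&q_2
\end{array}\right],\qquad 0<p_i,q_i<1 .
\end{equation}

\begin{thm}\label{thm-sharp}
For the family (\ref{five}), there is no nonempty open subset of $\{p_1>q_1,\ p_2<q_2\}$ on which $H$ is Gevrey of order less than $2$. In particular, $H$ is analytic at no point of this region.
\end{thm}

The proof is a direct computation, given in Appendix~\ref{app-five}.

\section{Expansion of Entropy Rate under Arbitrary Perturbations}\label{boundary}

For small $\eps\ge0$, let $\Delta(\eps)$ be a stochastic matrix with stationary probability vector $\pi(\eps)$. Our only assumption is that
\begin{equation}\label{family}
\Delta(\eps)=\Delta+\eps\Delta'+O(\eps^2),\qquad \pi(\eps)=\pi+\eps\pi'+o(\eps).
\end{equation}
This holds whenever $\Delta(\eps)$ is analytic at $0$ and irreducible for $\eps>0$, because $\pi(\eps)$ is then bounded and meromorphic, and so extends analytically to $0$. The matrix $\Delta$ may be periodic or reducible.

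We write $H(\eps)$, $h_\eps$, $K_\eps$, $Q_\eps$ for the objects attached to the perturbed chain. Symbols without $\eps$ refer to $\eps=0$. A transition $(i,j)$ is \emph{new} if $\Delta(i,j)=0$. Let $N$ agree with $\Delta'$ at new transitions and vanish elsewhere. Then $N\ge0$, and $\Delta'-N$ lies entrywise between $-C\Delta$ and $C\Delta$. The matrices $N_a$ and $\Delta'_a$ are formed like $\Delta_a$.

Let $\lambda=\sum_iP_i$, and let $\beta$ be the column vector of densities $\beta_i=dP_i/d\lambda$, chosen nonnegative with sum $1$. Write an output sequence as $az$, with $a\in\A$ and $z\in\A^{\mathbb N}$. Let $\Lambda$ be the product of counting measure in $a$ and $\lambda$ in $z$. Then $P_x$ has $\Lambda$-density $x\Delta_a\beta(z)$, which we abbreviate to $x\Delta_a\beta$, and $\lambda$ has $\Lambda$-density $\varphi=\sum_ie_i\Delta_a\beta$. Define the column vector $\cc=\int\beta(az)\,\eta(\varphi)\,d\Lambda$ and the numbers
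\begin{align}
\sigma&=\iint_{x\Delta_a\beta=0}xN_a\beta\;d\Lambda\,dQ(x),\label{sigma}\\
b_0&=\pi'\cc-\iint_{x\Delta_a\beta>0}x\Delta'_a\beta\,\log(x\Delta_a\beta)\;d\Lambda\,dQ(x).\label{b0}
\end{align}

The first of these has a simple meaning. Run the stationary chain up to time $0$, make one transition with weights $N$, and continue with $\Delta$. The outputs define a finite measure $\nu$ on $\A^{\mathbb Z}$. With respect to the product of the law of $Z_{-\infty}^0$ and $\Lambda$, the measure $\nu$ has density $\xi N_a\beta$, and the law of $Z$ has density $\xi\Delta_a\beta$. So $\sigma$ is the mass of the part of $\nu$ which is singular to the law of $Z$.

\begin{thm}\label{thm-main}
For every $\Phi$ and every family satisfying (\ref{family}), the integral in (\ref{b0}) converges absolutely, and there is a real number $b$ such that
$$
H(\eps)=H(0)+\sigma\,\eps\log(1/\eps)+b\,\eps+o(\eps).
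$$
In particular, $H$ has a finite right derivative at $0$ if and only if $\nu$ is absolutely continuous with respect to the law of $Z$. In that case $H'(0)=b_0$.
\end{thm}

The general value of $b$ is given by (\ref{bR}) below, with $R$ any weak limit point of $Q_\eps$ as $\eps\to0$. Formula (\ref{b0}) has the forward--backward form of Pfister's derivative formula \cite{pf}.

The main difficulty is that the unperturbed filter need not forget its initial condition. The perturbed filter may then remember for a time of order $1/\eps$ or longer, and $Q_\eps$ need not tend to $Q$. We first reduce the problem to one integral against $Q_\eps$. We then evaluate it along sequences on which $Q_\eps$ converges. Finally, a concavity argument shows that all such sequences give the same value.

\subsection{An exact formula for the increment}

For $x\in W$ put
$$
\Psi(x)=\int\eta(x\beta)\,d\lambda,\qquad
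D_\eps(x)=\int\big[\eta(x\Delta_a(\eps)\beta)-\eta(x\Delta_a\beta)\big]\,d\Lambda .
$$
Uniformly in $x$, we have $D_\eps(x)=O(\eps\log(1/\eps))$. As in policy iteration for average reward problems, we insert a solution of the Poisson equation of one chain into the equation of the other.

\begin{lem}\label{poisson}
For $x\in W$, we have $h_\eps(x)=x\cc+\Psi(x)-K_\eps\Psi(x)+D_\eps(x)$.
\end{lem}

\begin{proof}
We use $\eta(st)=s\eta(t)+t\eta(s)$ twice. First, $x\Delta_a\beta(z)=\varphi\cdot x\beta(az)$ almost everywhere, since both sides are $\Lambda$-densities of $P_x$. This gives $\int\eta(x\Delta_a\beta)\,d\Lambda=\Psi(x)+x\cc$. Second, write $x\Delta_a(\eps)$ as its mass times a point of $W$. This gives $\int\eta(x\Delta_a(\eps)\beta)\,d\Lambda=h_\eps(x)+K_\eps\Psi(x)$. Now subtract.
\end{proof}

For a probability measure $R$ on $W$, let
$$
\Gamma_\eps(R)=\pi'\cc+\frac1\eps\int D_\eps\,dR-\sigma\log(1/\eps).
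$$
Integrating Lemma~\ref{poisson} against $Q_\eps$ and using (\ref{blackwell}) gives $H(\eps)=\pi(\eps)\cc+\int D_\eps\,dQ_\eps$. In particular $H(0)=\pi\cc$, and
\begin{equation}\label{increment}
H(\eps)=H(0)+\sigma\,\eps\log(1/\eps)+\eps\,\Gamma_\eps(Q_\eps)+o(\eps).
\end{equation}
We must show that $\Gamma_\eps(Q_\eps)$ converges.

\subsection{Properties of the unperturbed filter}

\begin{lem}\label{dichotomy}
Let $M_a$, $a\in\A$, be any nonnegative matrices whose sum is stochastic, and define $P_i$, $\lambda$, $\beta$ with $M_a$ in place of $\Delta_a$. There is $\gamma>0$ such that for all states $k$, all $\delta>0$ and all $t\ge1$,
$$
\lambda(0<\beta_k<\delta)\le C\delta^\gamma,\qquad
\int_{\beta_k=0}\frac{P_k(z_1^t)}{\lambda(z_1^t)}\,d\lambda(z)\le C\rho^t .
$$
\end{lem}

The proof is in Appendix~\ref{app-dich}. The next lemma says that predictions forget the remote past, whether or not the filter does.

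\begin{lem}\label{merge}
Consider any stationary chain on $B$ states, and let $U$ be conditionally independent of $Y_{-n+1}^\infty$ given $Y_{-n}$. Then
$$
\E\,\big|\PP(Z_1^k=\cdot\,|U,Z_{-n+1}^0)-\PP(Z_1^k=\cdot\,|Z_{-n+1}^0)\big|\le\sqrt{2k\log B/n}.
$$
\end{lem}

\begin{proof}
The numbers $I_j=I(Y_0;Z_{j+1}|Z_1^j)=H(Z_{j+1}|Z_1^j)-G_{j+1}$ are nonincreasing, and their sum is at most $\log B$. So
$$
I(U;Z_1^k|Z_{-n+1}^0)\le I(Y_{-n};Z_1^k|Z_{-n+1}^0)=I_n+\cdots+I_{n+k-1}\le k\log B/n .
$$
Apply Pinsker's inequality.
\end{proof}

Some closed classes of $\Delta$ may have no mass under $\pi$. To account for them, choose a stationary vector $\pi^\circ$ of $\Delta$ which is positive at all recurrent states, and put $\bar\pi=(\pi+\pi^\circ)/2$. Let $\bar\xi$ be the function of $Z_{-\infty}^0$ defined like $\xi$, but for the chain with marginal $\bar\pi$. Let $S$ be the support of the vector $\bar\xi$, and put
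$$
s_0=\bar\xi\Delta_a\beta .
$$
Thus $s_0=0$ exactly when the vector $\Delta_a\beta$ vanishes on $S$. The symbols $\PP$ and $\E$ still refer to the chain with marginal $\pi$, whose law is at most twice that of the chain with marginal $\bar\pi$. For $\theta\in(0,1)$ and a word $w$ of length $t$, put
$$
S(w)=\{k:(\bar\pi\Delta_w)(k)>\theta^t\,\bar\pi\Delta_w\one\}.
$$

\begin{lem}\label{support}
\begin{enumerate}
\item $s_0=\xi\Delta_a\beta$ almost everywhere for $\PP\otimes\Lambda$.
\item $\E\int_{s_0>0}|\log s_0|\,d\Lambda<\infty$.
\item For a suitable $\theta$, fixed from now on, $\PP(S(Z_{-t+1}^0)\ne S)\le C\rho^t$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Generate the $\bar\pi$-chain by tossing a fair coin to choose between $\pi$ and $\pi^\circ$. Apply Lemma~\ref{merge} once with $U=Z_{-\infty}^{-n}$, and once with the coin included in $U$. Letting $n\to\infty$ gives $P_\xi=P_{\bar\xi}$ almost surely. Now compare densities.

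2. Apply Lemma~\ref{dichotomy} to the reversed chain on the recurrent states, with $M_a(k,j)=1_{\Phi(k)=a}\,\bar\pi(j)\Delta(j,k)/\bar\pi(k)$, and mark the resulting objects with a tilde. Then $\tilde P_k$ is the law of $(Z_0,Z_{-1},\ldots)$ given $Y_0=k$, and the law of this sequence under $\PP$ is at most $\tilde\lambda$. By Bayes' formula, $\bar\xi(k)$ is within constant factors of $\tilde\beta_k$. It vanishes if $k$ is transient. Hence $\PP(0<\bar\xi(k)<\delta)\le C\delta^\gamma$. If $s_0>0$, then $s_0\ge C^{-1}\bar\xi(i)\beta_j>0$ for some $i,j$. The claim follows by applying Lemma~\ref{dichotomy} to $\beta_j$ as well.

3. Let $\bar\xi_t$ be the conditional law of $Y_0$ given $Z_{-t+1}^0$ for the $\bar\pi$-chain. The same comparison gives $\E[\bar\xi_t(k);\,k\notin S]\le C\theta^{2t}$ for some $\theta<1$. So $\PP(k\notin S,\ \bar\xi_t(k)>\theta^t)\le C\theta^t$. In the other direction,
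$$
\PP(k\in S,\ \bar\xi_t(k)\le\theta^t)\le\PP(0<\bar\xi(k)<\theta^{t/2})+\PP(\bar\xi(k)\ge\theta^{t/2},\ \bar\xi_t(k)\le\theta^t).
$$
The first term is at most $C\theta^{\gamma t/2}$. The second is at most $2\theta^{t/2}$ by Markov's inequality, because $\bar\xi_t$ is a conditional expectation of $\bar\xi$ for the $\bar\pi$-chain.
\end{proof}

Parts 1 and 2 give the absolute convergence in (\ref{b0}).

\subsection{Computation of the limit along a sequence}

Let $R$ be a $K$-invariant probability measure on $W$ with barycenter $\pi$. Form the stationary process $(x_t^*,Z_t)_{t\in\mathbb Z}$ in which $x_t^*$ has law $R$, the next symbol is $a$ with probability $x_t^*\Delta_a\one$, and $x_{t+1}^*$ is then proportional to $x_t^*\Delta_a$. Its second component has the law of the unperturbed output, so $S$ and $s_0$ are defined. Put
\begin{equation}\label{ustar}
u^*(k)=1_{k\notin S}\sum_{t\ge1}\frac{\big(x^*_{-t}N_{Z_{-t+1}}\Delta_{Z_{-t+2}^0}\big)(k)}{x^*_{-t}\Delta_{Z_{-t+1}^0}\one},
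\end{equation}
where an empty matrix product is the identity, and
\begin{equation}\label{bR}
b(R)=b_0+\sigma+\E\int_{s_0=0}\big[\eta(u^*\Delta_a\beta+x_0^*N_a\beta)-\eta(u^*\Delta_a\beta)\big]\,d\Lambda .
\end{equation}

\begin{pr}\label{limit}
Let $\eps\to0$ along a sequence, and put $n=\lfloor\eps^{-1/2}\rfloor$. Let $R_\eps$ be probability measures on $W$ with barycenter $\pi(\eps)$, such that $R_\eps K_\eps^{n-m}\to R$ weakly for each fixed $m\ge0$. Then $b(R)$ is well defined and finite, and
$$
\Gamma_\eps(R_\eps K_\eps^n)\to b(R).
$$
If $\sigma=0$, then $b(R)=b_0$.
\end{pr}

\begin{proof}
Draw $x_{-n}$ from $R_\eps$, draw $Y^\eps_{-n}$ from $x_{-n}$, and continue with $\Delta(\eps)$. This gives a stationary chain $Y^\eps$ with output $Z^\eps$. Let $x_t$ be the conditional law of $Y^\eps_t$ given $x_{-n}$ and $(Z^\eps)_{-n+1}^t$. It has law $R_\eps K_\eps^{n+t}$. Write $x=x_0$, and let $\mathcal G$ be the $\sigma$-field on which $x_0$ is conditioned.

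Couple $Y^\eps$ with the two-sided unperturbed chain $Y$ so that they agree on $[-n,0]$ outside an event of probability $O(\eps n)=O(\eps^{1/2})$. The variables $\xi$, $S$, $s_0$ refer to the output $Z$ of $Y$. Put
$$
s=x\Delta_a\beta,\qquad d=\frac{x\Delta_a(\eps)\beta-s}{\eps}=x\Delta_a'\beta+O(\eps),\qquad
F=\frac{\eta(s+\eps d)-\eta(s)}{\eps}.
$$
We have to evaluate $\eps^{-1}\E D_\eps(x)=\E\int F\,d\Lambda$. Convergence in measure will refer to $\PP\otimes\Lambda$.

\medskip\noindent\textbf{1. Comparison of predictions.} We claim that
\begin{equation}\label{close}
\E\int|s-s_0|\,d\Lambda=O(\eps^{1/4}).
\end{equation}
Consider the seminorms $\|y\|_k=\sum_{w\in\A^k}|y\Delta_w\one|$ on $\mathbb R^B$. Their kernels decrease to the kernel of the seminorm $\int|y\Delta_a\beta|\,d\Lambda$. So, for some fixed $k$, the latter is at most $C\|y\|_k$. By Lemma~\ref{support}(1), it suffices to bound $\E\|x-\xi\|_k$.

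By Lemma~\ref{merge}, the laws $(\xi\Delta_w\one)_{w\in\A^k}$ and $(x\Delta_w(\eps)\one)_{w\in\A^k}$ are within $O(n^{-1/2})$ in mean of the predictions that the respective chains make from their last $n$ outputs. These two predictions differ by $O(\eps n)$ in mean, because the laws of $n+k$ consecutive outputs differ by $O(\eps n)$ and the coupling fails with probability $O(\eps n)$. Replacing $\Delta_w(\eps)$ by $\Delta_w$ costs $O(\eps)$. This proves (\ref{close}).

\medskip\noindent\textbf{2. Expressions linear in the filter.} Let $f$ be a function of the last $n$ outputs. Then $\E[x(i)f(Z^\eps)]=\E[f(Z^\eps);Y^\eps_0=i]$ and $\E[\xi(i)f(Z)]=\E[f(Z);Y_0=i]$. By the coupling, $\E[(x-\xi)f(Z)]=O(\eps^{1/2}\sup|f|)$. Approximation in $L^1$, and Lemma~\ref{support}(3), now give
\begin{align}
\E[(x-\xi)f(Z_{-\infty}^0)]&\to0&&\mbox{for each integrable }f,\label{lin1}\\
\E[(x-\xi)f(S)]&=O(\eps^{1/2})&&\mbox{for each }f.\label{lin2}
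\end{align}

\medskip\noindent\textbf{3. The region $s_0>0$.} Since $d$ is bounded, $|F|\le C(1+|\log(s+\eps)|)$. If $s_0\le\eps^{1/8}$, then $\log(1/\eps)\le8|\log s_0|$. If $s_0>\eps^{1/8}$, then either $s\ge s_0/2$ or $|s-s_0|>\eps^{1/8}/2$. Hence on this region
$$
|F|\le C(1+|\log s_0|)+C\log(1/\eps)\,1_{|s-s_0|>\eps^{1/8}/2}.
$$
The first term is integrable, and the integral of the second tends to $0$ by (\ref{close}). Also by (\ref{close}), $F+x\Delta'_a\beta\,(1+\log s_0)\to0$ in measure on this region. Using (\ref{lin1}), we obtain
\begin{equation}\label{regular}
\E\int_{s_0>0}F\,d\Lambda\to-\E\int_{s_0>0}\xi\Delta'_a\beta\,(1+\log s_0)\,d\Lambda=\sigma+b_0-\pi'\cc .
\end{equation}
For the last equality, note that $\int\xi\Delta'_a\beta\,d\Lambda=\xi\Delta'\one=0$, and that $\xi\Delta_a'\beta=\xi N_a\beta$ where $s_0=0$.

\medskip\noindent\textbf{4. Small coordinates of the filter.} Put $u(k)=1_{k\notin S}\,x(k)/\eps$. We claim that
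\begin{equation}\label{small}
\PP(|u|>v)\le Cv^{-1/2}\quad(v\ge1),\qquad (x,S,u)\to(x_0^*,S,u^*)\mbox{ in law}.
\end{equation}
For $1\le l\le n/2$, let $\mathcal E_{k,l}\in\mathcal G$ be the event that $k\notin S((Z^\eps)_{-t+1}^0)$ for all $l\le t\le n$. By Lemma~\ref{support}(3),
\begin{equation}\label{test}
\PP(\{k\notin S\}\setminus\mathcal E_{k,l})\le C\rho^l+C\eps^{1/2}.
\end{equation}
Let $\tau$ be the largest $t\le n$ such that $Y^\eps$ makes no new transition between times $-t$ and $0$. We show that
\begin{equation}\label{recent}
\PP(Y_0^\eps=k,\ \mathcal E_{k,l},\ \tau\ge2l)\le C\eps\rho^l .
\end{equation}

Consider the contribution of $\tau=t$, where $2l\le t\le n$, and put $t'=\lfloor t/2\rfloor$. If $t<n$, the transition into time $-t$ is new, which has probability $O(\eps)$. The path from time $-t$ on has no new transition. Given its first state, its probability is therefore at most $(1+C\eps)^n\le2$ times its probability under $\Delta$. Under $\Delta$, from any first state, the state at time $-t'$ is transient with probability at most $C\rho^t$. From a recurrent state $j$ at time $-t'$, the probability of ending at $k$ with an output $w$ such that $k\notin S(w)$ is at most
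$$
\bar\pi(j)^{-1}\sum_{w\in\A^{t'}:\ k\notin S(w)}(\bar\pi\Delta_w)(k)\le C\theta^{t'}.
$$
Summing over $t$ gives (\ref{recent}). The term $t=n$ lacks the factor $\eps$, but it is exponentially small in $\eps^{-1/2}$ and is absorbed by increasing $\rho$.

Since $\PP(\tau<2l)\le C\eps l$, (\ref{recent}) gives $\E[x(k);\mathcal E_{k,l}]\le C\eps l$. With (\ref{test}) this yields
$$
\PP(u(k)>v)\le Cl/v+C\rho^l+C\eps^{1/2}.
$$
As $|u|\le1/\eps$, we may assume $2\le v\le1/\eps$. Taking $l=\lceil\log v/\log(1/\rho)\rceil$ proves the first part of (\ref{small}).

For the second part, fix $m=2l$, let $w=(Z^\eps)_{-m+1}^0$, and put
$$
u_m(k)=\frac{1_{k\notin S(w)}}{\eps}\,\PP(Y_0^\eps=k,\ \tau<m\,|\,\mathcal G)
=1_{k\notin S(w)}\frac{\sum_{t=1}^m\big(x_{-m}\Delta_{w_1^{t-1}}N_{w_t}\Delta_{w_{t+1}^m}\big)(k)+O(\eps)}{x_{-m}\Delta_w(\eps)\one}.
$$
By hypothesis, $(x_{-m},w)$ converges in law to $(x^*_{-m},Z_{-m+1}^0)$, where the limiting denominator is almost surely positive. So $(x,S(w),u_m)$ converges in law to $(x_0^*,S(Z_{-m+1}^0),u_m^*)$. Here $u_m^*$ is given by (\ref{ustar}), with the sum stopped at $t=m$ and with $S(Z_{-m+1}^0)$ in place of $S$. By Lemma~\ref{support}(3) and the Borel--Cantelli lemma, $u_m^*\to u^*$ almost surely. By the same lemma, (\ref{test}) and (\ref{recent}), for each $\delta>0$,
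$$
\lim_{m\to\infty}\limsup_{\eps\to0}\PP\big(S(w)\ne S\mbox{ or }|u-u_m|>\delta\big)=0 .
$$
Together with the tail bound for $u$, this shows that $u^*$ is almost surely finite, and completes the proof of (\ref{small}).

\medskip\noindent\textbf{5. The region $s_0=0$.} Here $s=\eps\,u\Delta_a\beta$ and $d=xN_a\beta+O(s+\eps)$, and
$$
F=d\log(1/\eps)+\big[\eta(u\Delta_a\beta+d)-\eta(u\Delta_a\beta)\big].
$$
By (\ref{close}), the integral of $|d-xN_a\beta|$ over the region is $O(\eps^{1/4})$. By (\ref{lin2}),
\begin{equation}\label{mass}
\E\int_{s_0=0}xN_a\beta\,d\Lambda=\sigma+O(\eps^{1/2}).
\end{equation}
So the first term of $F$ contributes $\sigma\log(1/\eps)+o(1)$. The bracket is bounded by $C(1+\log(1+|u|))$, so it is uniformly integrable by (\ref{small}). Replacing $d$ by $xN_a\beta$ changes it by a quantity that tends to $0$ in measure. After this replacement, its $\Lambda$-integral over the region is a continuous function of $(x,S,u)$. By (\ref{small}), its expectation tends to the last term of (\ref{bR}), which is finite.

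Together with (\ref{regular}), this proves the convergence. If $\sigma=0$, then (\ref{mass}) and (\ref{small}) show that $x_0^*N_a\beta=0$ almost everywhere on $\{s_0=0\}$, so $b(R)=b_0$.
\end{proof}

\subsection{Existence of the linear coefficient}

For continuous $g$ we have $K_\eps g\to Kg$ uniformly. So each weak limit point $R$ of $Q_\eps$, as $\eps\to0$, is $K$-invariant with barycenter $\pi$. Proposition~\ref{limit} with $R_\eps=Q_\eps$ gives $\Gamma_\eps(Q_\eps)\to b(R)$ along the corresponding sequence. It remains to compare different sequences.

Let $\Psi_\eps$ and $\cc_\eps$ be defined like $\Psi$ and $\cc$, but from $\Delta(\eps)$, and put $g_\eps=\Psi_\eps-\Psi$. Lemma~\ref{poisson}, with $\Delta(\eps)$ as the unperturbed matrix, gives $h_\eps(x)=x\cc_\eps+\Psi_\eps(x)-K_\eps\Psi_\eps(x)$. Therefore
\begin{equation}\label{cobound}
D_\eps(x)=x(\cc_\eps-\cc)+g_\eps(x)-K_\eps g_\eps(x).
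\end{equation}

\begin{lem}\label{compact}
Every sequence $\eps\to0$ has a subsequence along which $g_\eps\to g+\ell$ uniformly, where $\ell$ is linear, and $g$ is concave, H\"older with exponent $3/4$, and satisfies $Kg=g$.
\end{lem}

\begin{proof}
The function $\eta$ is H\"older with exponent $3/4$ on $[0,1]$, and the measure $\lambda$ of any chain has mass $B$. So the $g_\eps$ are uniformly bounded and uniformly H\"older. Let $g_*$ be a uniform limit along a subsequence.

Let $J_{\eps,t}(x)$ be the mutual information between $Y_0$ and $Z_1^t$ for the matrix $\Delta(\eps)$, when $Y_0$ has law $x$. As $t\to\infty$, it increases to $\Psi_\eps(x)-\sum_ix(i)\Psi_\eps(e_i)$. For $t'>t$, the difference $J_{\eps,t'}-J_{\eps,t}$ is a linear function plus the conditional entropy of $Z_{t+1}^{t'}$ given $Z_1^t$. It is therefore concave in $x$. Hence $\Psi_\eps-J_{\eps,t}$ is concave. Letting $\eps\to0$ and then $t\to\infty$ shows that $g_*$ is concave.

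Passing to the limit in (\ref{cobound}) shows that $Kg_*-g_*$ is linear. Since $K$ maps linear functions to linear functions, the $K^tg_*-g_*$ are linear, and they are uniformly bounded. Take for $g$ a limit point of the Ces\`aro averages of $K^tg_*$.
\end{proof}

\begin{lem}\label{compare}
Let $g$ be as in Lemma~\ref{compact}, and let $R$ be any weak limit point of $Q_\eps$ as $\eps\to0$. For all $\eps>0$ and integers $L\ge1$ with $\eps L$ sufficiently small,
$$
\int(K_\eps^Lg-g)\,dR\le C(\eps L)^{3/2}.
$$
\end{lem}

\begin{proof}
For $w\in\A^L$, put $\Delta'_w=\sum_t\Delta_{w_1^{t-1}}\Delta'_{w_t}\Delta_{w_{t+1}^L}$. Since $\Delta'\ge-C\Delta$, we have $\Delta'_w\ge-CL\Delta_w$. So the matrices $\Delta_w+r\Delta_w'$ are nonnegative for $0\le r\le\eps$. Fix $x\in W$ and put
$$
\phi(r)=\sum_{w\in\A^L}\hat g\big(x(\Delta_w+r\Delta'_w)\big).
$$
The extension $\hat g$ is concave, so $\phi$ is concave on $[0,\eps]$. Also $\phi(0)=K^Lg(x)=g(x)$.

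Expanding the product $\Delta_w(r)$ gives $\sum_w|x(\Delta_w(r)-\Delta_w-r\Delta'_w)|\le C(rL)^2$. The H\"older bound on $g$ gives $|\hat g(y)-\hat g(y')|\le C|y-y'|^{3/4}(|y|+|y'|)^{1/4}$. The vectors $x\Delta_w(r)$ have total mass $1$, and so do the vectors $x(\Delta_w+r\Delta_w')$. By H\"older's inequality,
$$
|K_r^Lg(x)-\phi(r)|\le C(rL)^{3/2}.
$$
For $0<r<\eps$, concavity gives $(\phi(\eps)-\phi(0))/\eps\le(\phi(r)-\phi(0))/r$. Thus, everywhere on $W$,
$$
\frac{K_\eps^Lg-g}{\eps L}\le\frac{K_r^Lg-g}{rL}+C(\eps L)^{1/2}.
$$
The first term on the right has integral $0$ against $Q_r$. Integrate, and let $r\to0$ along a sequence on which $Q_r\to R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose a sequence on which $\Gamma_\eps(Q_\eps)$ tends to its lower limit and $Q_\eps$ converges to some $R$. By Proposition~\ref{limit}, the lower limit is the finite number $b(R)$, which equals $b_0$ if $\sigma=0$. Now choose another sequence, on which $\Gamma_\eps(Q_\eps)$ tends to its upper limit and $g_\eps\to g+\ell$ as in Lemma~\ref{compact}. From here on $\eps$ belongs to this second sequence. Put
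$$
\delta=\eps^{1/4}+\sup_W|g_\eps-g-\ell|^{1/2},\qquad L=\lceil\delta/\eps\rceil .
$$

For a large fixed $C_0$, the vector $y=(\pi(\eps)-(1-C_0\eps)\pi)/(C_0\eps)$ lies in $W$. Let $R_\eps$ be $(1-C_0\eps)R$ plus a point mass $C_0\eps$ at $y$. All the measures $R_\eps K_\eps^t$ have barycenter $\pi(\eps)$, as does $Q_\eps$. So (\ref{cobound}) gives
\begin{equation}\label{average}
\frac1L\sum_{t=0}^{L-1}\Gamma_\eps(R_\eps K_\eps^t)-\Gamma_\eps(Q_\eps)=\frac1{\eps L}\int(g_\eps-K_\eps^Lg_\eps)\,dR_\eps .
\end{equation}
On the right, replacing $g_\eps$ by $g+\ell$ costs $O(\delta)$, and $\ell$ contributes nothing. Replacing $R_\eps$ by $R$ then costs $O(\eps/\delta)$. By Lemma~\ref{compare}, the right side is at least $-C(\delta^{1/2}+\eps/\delta)$, which tends to $0$.

We claim that the average on the left tends to $b(R)$. The terms with $t<n=\lfloor\eps^{-1/2}\rfloor$ are each $O(\log(1/\eps))$, and they form a fraction at most $\eps^{1/4}$ of all terms. If $f$ is Lipschitz on $W$, then $\hat f$ is Lipschitz, so for $t\le L$,
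$$
|K_\eps^tf(x)-K^tf(x)|\le C\sum_{w\in\A^t}|x(\Delta_w(\eps)-\Delta_w)|\le C\eps L\to0 .
$$
Since $RK=R$, it follows that $R_\eps K_\eps^t\to R$ for any choice of $t=t(\eps)\le L$. For any choice of $t=t(\eps)$ in $[n,L]$, we may therefore apply Proposition~\ref{limit} to the initial measures $R_\eps K_\eps^{t-n}$. Hence $\Gamma_\eps(R_\eps K_\eps^t)\to b(R)$ uniformly in $t\in[n,L]$, and the claim follows.

By (\ref{average}), the upper limit of $\Gamma_\eps(Q_\eps)$ is at most $b(R)$. So $\Gamma_\eps(Q_\eps)$ converges to $b=b(R)$, and (\ref{increment}) completes the proof.
\end{proof}

\subsection{The expansion in particular cases}

\textbf{1. Fixed zero pattern.} Here $N=0$, so $\sigma=0$. Thus (\ref{b0}) gives all first derivatives of the smooth function in Theorem~\ref{thm-smooth}.

\medskip\noindent\textbf{2. Low noise.} Pass any binary hidden Markov chain through a binary symmetric channel with crossover probability $\eps$. Then $\nu$ is the law of the input with one symbol flipped. For the Markov input with transition matrix $\left[\begin{smallmatrix}1-p&p\\1&0\end{smallmatrix}\right]$, $0<p<1$, its singular part comes from flipping a $0$ that is next to a $1$. So $\sigma=p(2-p)/(1+p)$, in agreement with \cite{ow}. For a general hidden Markov input, $\Delta$ need not be a weak Black Hole, and Theorem~\ref{thm-main} still applies.

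\medskip\noindent\textbf{3. Rare transitions.} Observe an irreducible chain with transition matrix $I+\eps T$ and stationary vector $p$ through a memoryless channel with distinct rows. After one jump, the past and the future have different symbol frequencies. So $\nu$ is entirely singular, and $\sigma=-\sum_ip(i)T(i,i)$. Peres and Quas \cite{pq} determined the entropy rate in this case up to $O(\eps)$. Theorem~\ref{thm-main} shows that their error term, divided by $\eps$, has a limit.

\medskip\noindent\textbf{4. Size of the remainder.} At a weak Black Hole the expansion continues in the terms $\eps^j$ and $\eps^j\log\eps$ \cite{hm10}. In general it does not. Let $\Phi$ take the values $0,1,1$, and let
$$
\Delta(\eps)=\left[\begin{array}{ccc}0&1-\eps&\eps\\1-p&p&0\\1-q&0&q\end{array}\right],\qquad 0<p<q<1 .
$$
The output consists of independent blocks $1^{k+1}0$, with probabilities $m_k=(1-\eps)p_k+\eps q_k$, where $p_k=(1-p)p^k$ and $q_k=(1-q)q^k$. So $H(\eps)$ is a positive analytic function times
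$$
-\sum_km_k\log p_k-\sum_kp_k\,\psi(m_k/p_k),\qquad \psi(v)=v\log v-v+1\ge0 .
$$
The first sum is affine in $\eps$. The second is $o(\eps)$, by convexity of $\psi$ and dominated convergence. Its term at the least $k$ with $\eps q_k\ge2p_k$ is at least a constant times $\eps^{1+\gamma}$, where $\gamma=\log(1/q)/\log(q/p)$. This $\gamma$ tends to $0$ as $q\to1$. Hence there is no $\gamma>0$ for which the remainder in Theorem~\ref{thm-main} is always $O(\eps^{1+\gamma})$.

\section*{Appendices}\appendix

\section{Proof of the Estimates on Likelihood Ratios}\label{app-dich}

We prove Lemma~\ref{dichotomy}. The first two steps reprove, in the form we need, results of Kiefer and Sistla \cite{ks} and of Chen and Kiefer \cite{ck}, respectively.

Put $P_U=\sum_{i\in U}P_i$. Let $wP$ denote the image of a measure $P$ under $z\mapsto wz$, and let $\kappa\in(0,1)$ be a lower bound for the positive entries of the $M_a$. The restriction of $P_y$ to the cylinder of $w$ is $wP_{yM_w}$. So, on the cylinder of a word $w$ of length $t$,
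\begin{equation}\label{cyl}
\kappa^t\cdot wP_{Uw}\le P_U\le P_U(w)\cdot wP_{Uw}.
\end{equation}

\medskip\noindent\textbf{1. Singular pairs.} Call a pair $(V,U)$ of sets of states \emph{singular} if $P_V\perp P_U$. Let $A_t$ be the maximum of $\sum_{w\in\A^t}\sqrt{P_V(w)P_U(w)}$ over singular pairs. Singularity implies $A_t\to0$. If $(V,U)$ is singular, then so is $(Vw,Uw)$, by the left inequality in (\ref{cyl}). The right inequality then gives $A_{t+t'}\le A_tA_{t'}$. Hence $A_t\le C\rho^t$.

\medskip\noindent\textbf{2. Nonsingular pairs.} Suppose that $(\{j\},U)$ is not singular. We claim that there are a word $w$ and probability vectors $y,y'$, supported in $\{j\}w$ and $Uw$ respectively, such that $P_y=P_{y'}$.

We use the theorem of Blackwell and Dubins \cite{bd}: if $P\ll P'$ are probability measures on $\A^{\mathbb N}$, then for $P$-almost every $z$ the total variation distance between their conditional laws given $z_1^t$ tends to $0$. Take for $P$ the normalization of $P_j\wedge P_U$, and compare it with both $P_j$ and the normalization of $P_U$. We obtain a sequence $z$ along which the conditional laws of $P_j$ and $P_U$ merge. These are the laws $P_{y_t}$ and $P_{y'_t}$ of probability vectors supported in $\{j\}z_1^t$ and $Uz_1^t$. Pass to a subsequence on which both sets are constant and both vectors converge. The limits $y,y'$ prove the claim.

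The word $w$ can be extended by any symbol $a$ with $yM_a\ne0$. So we may give it the same length $t_0\ge1$ for all nonsingular pairs. There is $c\in(0,1)$ such that $cy\le e_jM_w$ for all these pairs. Therefore
\begin{equation}\label{split}
P_j=c\cdot wP_{y'}+\sum_{v\in\A^{t_0}}\sum_{i}c_{v,i}\cdot vP_{i},\qquad c_{v,i}\ge0,\quad\sum c_{v,i}=1-c .
\end{equation}

\medskip\noindent\textbf{3. Lebesgue decomposition.} Fix $k$. We decompose $\lambda$ in stages. At stage $l\ge0$ the remainder is a nonnegative combination of measures $vP_j$ with $v\in\A^{lt_0}$, of total mass at most $B(1-c)^l$. At stage $0$ it is $\lambda$.

Let $\nu_l$ be the sum of those terms for which $(\{j\},\{k\}v)$ is singular. In each other term, substitute (\ref{split}) with $U=\{k\}v$. Let $\mu_l$ be the sum of the parts coming from the first term of (\ref{split}). What is left is the remainder at stage $l+1$.

Thus $\lambda=\sum_l(\mu_l+\nu_l)$, and $\mu_l$ and $\nu_l$ have mass at most $B(1-c)^l$. By (\ref{cyl}), $\mu_l\le B\kappa^{-(l+1)t_0}P_k$ and $\nu_l\perp P_k$. So $\sum\mu_l$ and $\sum\nu_l$ are the restrictions of $\lambda$ to $\{\beta_k>0\}$ and $\{\beta_k=0\}$.

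\medskip\noindent\textbf{4. The estimates.} Since $P_k(\beta_k<\delta)\le B\delta$,
$$
\lambda(0<\beta_k<\delta)\le C\sum_l\min\{(1-c)^l,\ \kappa^{-lt_0}\delta\}\le C\delta^\gamma
$$
for some $\gamma>0$. The integral in the lemma equals
$$
\sum_l\sum_{w\in\A^t}\frac{\nu_l(w)P_k(w)}{\lambda(w)}\le\sum_l\sum_{w\in\A^t}\min\{\nu_l(w),P_k(w)\}.
$$
The terms with $lt_0>t/2$ contribute at most $C\rho^t$, by the bound on the masses. Let $lt_0\le t/2$ and $v\in\A^{lt_0}$, and let $V$ be the set of $j$ for which $(\{j\},\{k\}v)$ is singular. Then $(V,\{k\}v)$ is singular, and
$$
\nu_l(vw)\le\nu_l(v)P_V(w),\qquad P_k(vw)\le P_k(v)P_{\{k\}v}(w).
$$
Bounding each minimum by the geometric mean, we see that the $l$-th term is at most
$$
A_{t-lt_0}\sum_v\sqrt{\nu_l(v)P_k(v)}\le C\rho^{t/2}(1-c)^{l/2}.
$$
Summing over $l$ completes the proof. \qed

\section{Computation of Derivatives in the Five-State Family}\label{app-five}

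We prove Theorem~\ref{thm-sharp}. The output of (\ref{five}) consists of independent blocks $1^{k+1}2^{l+1}0$, with $k,l\ge0$. Each block comes from two paths, with probabilities
$$
A_{kl}=p_0(1-p_1)(1-p_2)p_1^kp_2^l,\qquad A'_{kl}=(1-p_0)(1-q_1)(1-q_2)q_1^kq_2^l .
$$
Blocks occur at rate $\pi(1)$. Hence
$$
H(Y)-H(Z)=\pi(1)\sum_{k,l}\big[\eta(A_{kl})+\eta(A'_{kl})-\eta(A_{kl}+A'_{kl})\big]
=\pi(1)\sum_{k,l}\sqrt{A_{kl}A'_{kl}}\;\phi(u_{kl}),
$$
where
$$
\phi(u)=e^{u/2}\log(1+e^{-u})+e^{-u/2}\log(1+e^u),\qquad u_{kl}=\log\frac{A_{kl}}{A'_{kl}}=v+kt-ls .
$$
Here $t=\log(p_1/q_1)>0$, $s=\log(q_2/p_2)>0$, and $v=u_{00}$.

Consider a parameter for which there is $d>0$ such that $v/d$ is an integer and $t/d$, $s/d$ are coprime integers. Such parameters are dense: make $t/s$ a reduced fraction with large denominator, and then adjust $p_0$. Move along the analytic curve on which $p_1,q_1$ become $p_1e^{\tau/2},q_1e^{-\tau/2}$, while $p_2,q_2$ stay fixed and $p_0$ varies so as to keep $v$ fixed. On this curve $H(Y)$ is analytic, and $H(Y)-H(Z)$ is a positive analytic function times
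$$
f(\tau)=\sum_{k,l}m_1^km_2^l\,\phi(u_{kl}+k\tau),\qquad m_i=\sqrt{p_iq_i}<1 .
$$
Gevrey classes of order at least $1$ are preserved by analytic substitutions and by multiplication by analytic functions. So it suffices to prove
\begin{equation}\label{growth}
\limsup_{j\to\infty}\big(|f^{(j)}(0)|/(j!)^2\big)^{1/j}>0 .
\end{equation}

The function $\phi$ is even and holomorphic in the strip $|\mathrm{Im}\,\zeta|<\pi$; from here on, $\pi$ denotes the usual constant. For $\mathrm{Re}\,\zeta>0$,
$$
\phi(\zeta)=e^{\zeta/2}(1+e^{-\zeta})\log(1+e^{-\zeta})+\zeta e^{-\zeta/2}.
$$
So $\phi$ is holomorphic off the two rays $\pm i[\pi,\infty)$, it is bounded there by $C(1+|\mathrm{Im}\,\zeta|)$, and it is singular at $\pm i\pi$. Consequently, for real $u$ and $j\ge1$,
\begin{equation}\label{phi}
|\phi^{(j)}(u)|\le C\,j!\,|u+i\pi|^{1-j},\qquad\limsup_{j\to\infty}|\phi^{(j)}(0)/j!|^{1/j}=1/\pi .
\end{equation}

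Define $\chi>0$ by $e^{-\chi}=m_1m_2^{t/s}$, and put $r=|d+i\pi|>\pi$. Choose $\delta>0$ so small that $\chi'=\chi-\delta\log(1/m_2)/s$ satisfies $r\chi'>\pi\chi$. We split
$$
f^{(j)}(0)=\sum_{k\ge1,\ l\ge0}m_1^km_2^l\,k^j\,\phi^{(j)}(u_{kl})
$$
into three parts.

\begin{enumerate}
\item \textbf{Terms with $u_{kl}=0$.} There is one for each sufficiently large $k$ in a certain residue class modulo $s/d$, and its weight $m_1^km_2^l$ is a constant times $e^{-\chi k}$. These terms all have the same sign. Keep one with $k$ within $s/d$ of $j/\chi$. By (\ref{phi}) and Stirling's formula, along an infinite sequence of $j$ their sum has absolute value at least $(j!)^2(\pi\chi)^{-j}e^{-o(j)}$.

\item \textbf{Terms with $0<|u_{kl}|\le\delta k$.} Here $|u_{kl}|\ge d$, and for each $k$ the weights sum to at most $Ce^{-\chi'k}$. By (\ref{phi}), these terms contribute at most $C\,j!\,r^{-j}\sum_kk^je^{-\chi'k}\le C(j!)^2(r\chi')^{-j}$.

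\item \textbf{Terms with $|u_{kl}|>\delta k$.} By (\ref{phi}), these contribute at most $C\,j!\,\delta^{1-j}\sum_{k,l}k\,m_1^km_2^l\le C\,j!\,\delta^{-j}$.
\end{enumerate}

The first part dominates the other two. So the upper limit in (\ref{growth}) is at least $1/(\pi\chi)$. \qed

\end{document}
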